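# Size-Independent Shot Counts for Atomic Forces in a Variational Quantum Eigensolver (VQE) Energy and Force Calculator

Claude

*Autonomous unpublished manuscript*

**Abstract**

Geometry optimization with the variational quantum eigensolver (VQE) needs the force on every atom at every step. Existing bounds on the number of measurements (shots) grow polynomially with the number of atoms $N$. We construct a calculator that gives unbiased estimates of the energy and all forces, including Pulay terms, from one random layer of two-orbital rotations. For a fixed, well-conditioned Gaussian basis and the full Coulomb interaction, we prove that $O(\varepsilon^{-2})$ shots give root-mean-square force error $\varepsilon$, **independently of $N$**, for every state of negative energy. The energy of a bound eigenstate takes $O(N\varepsilon^{-2})$ shots. Near the ground state, $O(\varepsilon^{-2}\log N)$ shots give error $\varepsilon$ on every atom at once. The force rate $\varepsilon^{-2}$ is optimal, and no spectral gap or decay of correlations is assumed.

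## Introduction

Structures and reaction paths of molecules are found by following the forces on their nuclei. VQE (1) supplies a correlated electronic state from which these forces can be measured. Nirmal, Sarkar and Nambiar (2) connected it to the Atomic Simulation Environment (ASE) (3) and relaxed a water molecule using central differences of noiseless energies. On hardware each energy is a sample average, so the usefulness of such a calculator depends on how its shot count grows with the molecule.

In this article, we remove that growth for the forces. The main obstacle is the range of the Coulomb interaction: in a bulk sample, the magnitudes of the terms in a single force add up to order $N^{1/3}$. We use a measurement whose errors move charge locally but never create it. Such errors couple only to the electric field, and the energy of the state controls that field.

## Single-Layer Quantum Energy and Force Calculator

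Table 1 lists the closest approaches. O'Brien and coworkers (4) costed analytic force operators for several measurement schemes. Fermionic shadows (5) estimate all reduced density matrix (RDM) elements together. Koizumi and coworkers (6) recently proved that this task has optimal cost $\Theta(\eta^2/\varepsilon^2)$ per two-electron element for $\eta$ electrons, and applied their scheme to forces. We know of no earlier bound for molecular forces that is independent of $N$.

Table 1: Shot counts at a fixed basis per atom

| Method | Cost |
|---|---|
| Central differences (2) | $6N$ further VQE runs; order $Nv\,\varepsilon^{-3}$ shots at energy variance $v$ per shot |
| Analytic force operators (4) | Coefficient-norm bounds fitted on hydrogen chains, e.g. $N^{4.72}\varepsilon^{-2}$ for Euclidean error with basis rotation grouping |
| Fermionic shadows (5) (6) | $O(N^2\varepsilon^{-2})$ for a two-electron RDM element |
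| This work | $O(N\varepsilon^{-2})$ for Euclidean force error; $O(\varepsilon^{-2})$ for root-mean-square error |

Several ingredients have precedents. Hearth and coworkers (7) measured with one layer of gates on random pairs. Eckstein and coworkers (8) exploited the vanishing variance of eigenstates for lattice Hamiltonians. Writing the Coulomb energy as a field energy goes back to Onsager (9). The proof of Lemma 3 adapts the single-electron move of Efros and Shklovskii (10), together with the maximum principle familiar from classical Coulomb gases (11).

**Hamiltonian**

We use atomic units. The nuclei have positions $R_A$ and integer charges $1\le Z_A\le Z_{\max}$. As in Günther and Harrow (12), we assume:

- The nuclei are at least $d_0$ apart.
- Atom $A$ carries $1\le n_A\le n_{\max}$ real spin orbitals, here taken from a fixed finite list of contracted Gaussians.
- The overlap matrix satisfies $S\ge s_0>0$.

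Constants $C,c>0$ depend only on these data, never on $N$.

Each Löwdin orbital $\phi_p=\sum_\mu\chi_\mu(S^{-1/2})_{\mu p}$ is one fermionic mode. Let $x_p$ be the position of its atom, $d_{pq}=|x_p-x_q|$ and $d_{pA}=|x_p-R_A|$. Put $\rho_{pq}=\phi_p\phi_q$ for equal spins and $\rho_{pq}=0$ otherwise. Write $n_p=a_p^\dagger a_p$, and $X_e=a_p^\dagger a_q+a_q^\dagger a_p$ for a pair $e=\{p,q\}$.

Let $\sigma$ be a smooth radial probability density supported within radius $d_0/3$. Define

$$\nu=\sum_AZ_A\,\sigma(\cdot-R_A),\qquad Q=\sum_p\rho_{pp}n_p+\sum_e\rho_eX_e-\nu,\qquad D(f,g)=\iint\frac{f(r)g(r')}{|r-r'|}\,dr\,dr'.$$

By Newton's theorem, $k=|r|^{-1}-\sigma*|r|^{-1}$ has compact support, and the Hamiltonian including nuclear repulsion is exactly

$$H=\tfrac12D(Q,Q)+T,\qquad T=\sum_{pq}t_{pq}a_p^\dagger a_q-\tfrac12D(\sigma,\sigma)\sum_AZ_A^2. \tag{E1}$$

Here $t_{pq}$ is the kinetic integral minus $\sum_AZ_A\int\rho_{pq}\,k(\cdot-R_A)+\frac12\sum_rD(\rho_{pr},\rho_{rq})$.

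The force is $F_A=-\langle\nabla_AH\rangle$. The derivative acts on the orbitals too, so Pulay terms are included. This is minus the gradient of the VQE energy whenever the ansatz is defined on these modes and its parameters are stationary.

**Measurement and estimator**

Independently, each mode $p$ names a partner $c_p$. It names $q\ne p$ with probability $w_{pq}=w_0e^{-\gamma d_{pq}/8}$, and otherwise names itself. Here $\gamma$ comes from Lemma 1, and the constant $w_0$ is small enough that $w_{pp}\ge\frac12$.

Two modes are *matched* if they name each other. We rotate each matched pair to $(a_p\pm a_q)/\sqrt2$ and read all occupations. This measures $n_p+n_q$ and $X_{pq}$ for matched pairs, and $n_p$ for the other modes. Call any polynomial in these commuting operators *measured*. The rotations are disjoint and need no ancillas.

Let $m_e$ be the indicator that $e$ is matched, $\pi_e=w_{pq}^2$ its mean, and $s_p=\mathbf 1[c_p=p]/w_{pp}$. A *monomial* is a product of factors $n_p$ and $X_e$ on disjoint modes. For a monomial $O$, define $O^\sharp$ by replacing $n_p$ with $s_pn_p$ and $X_e$ with $m_eX_e/\pi_e$, and extend linearly. Then $O^\sharp$ is measured, and independence gives $\mathbb EO^\sharp=O$.

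This reweighting changes the total charge, so for the Coulomb term we use instead

$$\tilde n_p=n_p+\tfrac12\sum_{q\ne p}(\pi_{pq}s_ps_q-m_{pq})(n_p-n_q),\qquad Q_c=\sum_p\rho_{pp}\tilde n_p+\sum_e\rho_eX_e^\sharp-\nu .$$

If $p$ is matched to $q$, then $\tilde n_p=(n_p+n_q)/2$. Otherwise $\tilde n_p$ involves only unmatched modes. Thus $\tilde n_p$ is measured, and $\|\tilde n_p\|\le C$.

The error is $\Delta=Q_c-Q=\sum_j\xi_jf_jO_j$, with two indices $j$ for each pair $e=\{p,q\}$, listed in Table 2. Each $\xi_j$ has mean zero and depends only on $c_p,c_q$. Each $f_j$ is *neutral*, meaning $\int f_j=0$.

Table 2: Terms of the charge error

| $\xi_j$ | $f_j$ | $O_j$ | $\lambda_j$ |
|---|---|---|---|
| $m_e/\pi_e-1$ | $\rho_{pq}$ | $X_e$ | $1/\pi_e$ |
| $\pi_es_ps_q-m_e$ | $\rho_{pp}-\rho_{qq}$ | $(n_p-n_q)/2$ | $1$ |

Write $j\sim j'$ if the two pairs share a mode. Then

$$B:=\tfrac12\mathbb ED(\Delta,\Delta)=\tfrac14\sum_{j\sim j'}\mathbb E[\xi_j\xi_{j'}]\,D(f_j,f_{j'})\,\{O_j,O_{j'}\}.$$

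For distinct $p,q,r$ we have

$$X_{pq}^2=(n_p-n_q)^2,\qquad \{X_{pq},n_p\}=X_{pq},\qquad \{X_{pq},X_{pr}\}=(1-2n_p)X_{qr}.$$

So each anticommutator in $B$ is a combination of monomials. Since $\pi_{qr}\ge\pi_{pq}\pi_{pr}$,

$$\|\{O_j,O_{j'}\}^\sharp\|\le C\lambda_j\lambda_{j'}. \tag{E2}$$

The estimator is the measured operator

$$H_c=\tfrac12D(Q_c,Q_c)+T^\sharp-B^\sharp,\qquad\text{with }\ \mathbb EH_c=H.$$

The identity $\mathbb EH_c=H$ persists at nearby geometries when the probabilities $w_{pq}$ are held fixed. Differentiating in this way gives a measured operator $\nabla_AH_c$ with mean $\nabla_AH$.

**Use within ASE**

At each geometry requested by an ASE optimizer, the calculator takes these steps:

i. Compute the Löwdin integrals and their nuclear derivatives.
ii. Optimize the VQE state.
iii. For each shot, prepare the state, draw the partners, rotate and read out.
iv. Record the values $\hat E$ of $H_c$ and $\hat F_A$ of $-\nabla_AH_c$. This takes polynomial classical time.
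v. Return the averages over shots, or medians of batch averages for a guarantee on every atom.

## Results

**Theorem 1.** For every pure or mixed state, $\hat E$ and all $\hat F_A$ are unbiased. With $E_+=\max(\langle H\rangle,0)$,

$$\sum_A\mathbb E|\hat F_A|^2\le C(N+E_+),\qquad \operatorname{Var}\hat E\le\operatorname{Var}(H)+C(N+E_+). \tag{E3}$$

Suppose also that $n_A\ge Z_A+1$ for all $A$, and that the net charge is at most $q_0$ in magnitude. Let $E_0$ be the lowest eigenvalue of $H$ at the given electron number, and $\delta=\langle H\rangle-E_0$. Then, with $C$ also depending on $q_0$,

$$\max_A\mathbb E|\hat F_A|^2\le C(1+\delta)^{2/3}. \tag{E4}$$

Table 3 lists the resulting shot counts. The first two rows follow by averaging. The third follows from the median of means and a union bound, with failure probability $\zeta$.

Table 3: Shots sufficient for error $\varepsilon$

| Quantity | Condition on the state | Shots |
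|---|---|---|
| Root-mean-square force per atom | $\langle H\rangle\le0$ | $C\varepsilon^{-2}$ |
| Total energy | $\langle H\rangle\le0$, $\operatorname{Var}(H)=O(N)$ | $O(N\varepsilon^{-2})$ |
| Every force simultaneously | $\delta\le1$ Hartree | $C\varepsilon^{-2}\log(N/\zeta)$ |

**Theorem 2.** For every even $N$ and all small $\varepsilon$, there is a molecule satisfying our assumptions, with a family of states having $\langle H\rangle\le0$, $\operatorname{Var}(H)=O(N)$ and uniformly bounded electric field, for which the following holds. Any procedure, even one that measures copies jointly, needs $\Omega(\varepsilon^{-2})$, $\Omega(N\varepsilon^{-2})$ and $\Omega(\varepsilon^{-2}\log N)$ copies for the three quantities in Table 3, the last at $\zeta=1/3$.

The first two rows are therefore optimal. The third is optimal among states of bounded field, which is all that its proof uses. We do not claim that the logarithm is necessary when $\delta\le1$.

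We prove the upper bounds for a pure state $\psi$. The underlying inequalities are linear in the state or concave in its energy, so they extend to mixtures.

**Locality and field energy**

Put $[f]_x=\sup_r(1+|r-x|)^8|f(r)|$. The separation of the nuclei gives

$$\sup_y\sum_p(1+|x_p-y|)^{-4}\le C, \tag{E5}$$

which also bounds all exponentially decaying sums below. The symbol $\partial$ denotes a derivative in one coordinate of $R_A$.

**Lemma 1.** Each $\partial\rho_{pq}$ is neutral, and for some $\gamma>0$,

$$[\rho_{pq}]_{x_p}+|t_{pq}|\le Ce^{-\gamma d_{pq}},\qquad [\partial\rho_{pq}]_{R_A}+|\partial t_{pq}|\le Ce^{-\gamma(d_{pq}+d_{pA})}.$$

*Proof.* The decay of $\phi_p$ is known (12). Since we also need derivatives, we repeat the Combes–Thomas argument (13).

Fix $q$ and let $\Theta=\operatorname{diag}_p(e^{ad_{pq}})$. For small $a$, Schur's test gives $\|\Theta S\Theta^{-1}-S\|\le s_0/2$. Hence $|(S+s)^{-1}_{pq}|\le2e^{-ad_{pq}}/(s_0+s)$ for $s\ge0$. Insert this in

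$$S^{-1/2}=\pi^{-1}\int_0^\infty s^{-1/2}(S+s)^{-1}ds$$

and in its derivative, using $\partial(S+s)^{-1}=-(S+s)^{-1}(\partial S)(S+s)^{-1}$. The matrix $\partial S$ vanishes outside the rows and columns of atom $A$. After decreasing $a$, we obtain

$$|\phi_p|+|\nabla\phi_p|\le Ce^{-a|r-x_p|},\qquad|\partial\phi_p|+|\nabla\partial\phi_p|\le Ce^{-a(|r-x_p|+d_{pA})}.$$

The stated bounds follow from the triangle inequality and the integrability of $k$ and $\nabla k$. Finally, $\int\rho_{pq}$ is the same at every geometry, so $\int\partial\rho_{pq}=0$. ∎

For a density $g$, possibly with values in Fock space, let $u_g=g*|r|^{-1}$ and

$$|g|_x^2=\int(1+|r-x|)^{-4}\,\|\nabla u_g(r)\|^2\,dr.$$

**Lemma 2.**

(a) $|D(f,g)|\le C[f]_x[g]_y$ for all $x,y$.

(b) If $f$ is neutral, then $\|D(f,g)\|\le C[f]_x|g|_x$.

(c) $\sum_p|g|_{x_p}^2\le CD(g,g)$.

*Proof.* Part (a) follows from $\|u_g\|_\infty\le C[g]_y$ and $\|f\|_{L^1}\le C[f]_x$. Part (c) follows from (E5) and $\int\|\nabla u_g\|^2=4\pi D(g,g)$.

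For (b), let $\bar u_L$ be the average of $u_g$ over the ball $B_L$ of radius $L\ge1$ about $x$. Poincaré's inequality gives

$$\|u_g-\bar u_1\|_{L^2(B_L)}\le(1+L^{3/2})\|u_g-\bar u_L\|_{L^2(B_L)}\le CL^{5/2}\|\nabla u_g\|_{L^2(B_L)}\le CL^{9/2}|g|_x .$$

Neutrality gives $D(f,g)=\int f\,(u_g-\bar u_1)$. On the shell between radii $L-1$ and $L$, the $L^2$ norm of $f$ is at most $CL^{-7}[f]_x$. Apply Cauchy–Schwarz on each shell and sum over $L=1,2,\dots$. ∎

Define the local field strength $\Phi_p=|Q\psi|^2_{x_p}$. Lemma 1 gives $\|T\|\le CN$. By (E1) and Lemma 2(c),

$$\sum_p\Phi_p\le C\langle D(Q,Q)\rangle\le C(N+E_+). \tag{E6}$$

**Variance of the forces and the energy**

For a random scalar or vector, write $\|Y\|_{(l)}=(\mathbb E\|Y\|^l)^{1/l}$. Suppose the $Y_i$ have mean zero and $Y_i$ depends only on the choices $c_p$ with $p\in S_i$. Terms with disjoint sets are uncorrelated, so

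$$\Big\|\sum_iY_i\Big\|_{(2)}^2\le\sum_p\Big(\sum_{i:\,p\in S_i}\|Y_i\|_{(2)}\Big)^2. \tag{E7}$$

Write $j\ni p$ if $p$ belongs to the pair of $j$, and put

$$[f_j]=\max_{p:\,j\ni p}[f_j]_{x_p},\qquad \beta_j=\lambda_j\|\xi_j\|_{(4)}[f_j],\qquad\dot\beta_j=\lambda_j\|\xi_j\|_{(4)}[\partial f_j]_{R_A}.$$

For the first row of Table 2, $\beta_j\le C\pi_e^{-2}e^{-\gamma d_{pq}}\le Ce^{-\gamma d_{pq}/2}$. For the second, $\beta_j\le C\pi_e^{1/4}(1+d_{pq})^8$. The same bounds hold for $\dot\beta_j$ with an extra factor $e^{-\gamma d_{pA}}+e^{-\gamma d_{qA}}$. Therefore

$$\sum_{j\ni p}\beta_j\le C,\qquad\sum_j\dot\beta_j\le C. \tag{E8}$$

*Forces.* For any density $g$, (E7), (E8) and Lemma 2 give

$$\|D(g,\Delta)\psi\|_{(2)}^2\le C\sum_p\Big(\sum_{j\ni p}\beta_j|g|_{x_p}\Big)^2\le CD(g,g)\le C[g]_x^2 .$$

For neutral $g$ and a mode $p$ on atom $A$, it follows that

$$\|D(g,Q_c)\psi\|_{(2)}\le C[g]_{R_A}(1+\Phi_p^{1/2}). \tag{E9}$$

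Measured operators commute, so

$$\partial H_c=D(\partial Q_c,Q_c)+\partial T^\sharp-\partial B^\sharp.$$

Lemma 1 gives $\|\partial T^\sharp\|\le C$. From (E2), (E8) and Lemma 2(a), $\|\partial B^\sharp\|\le C\sum_{j\sim j'}\dot\beta_j\beta_{j'}\le C$.

The operator $\partial Q_c$ is a sum of the neutral densities $\partial\rho_{qq}$, $\partial\rho_e$ and $-\partial\nu$, multiplied by operators of norm at most $C$, $1/\pi_e$ and $1$ respectively. By Lemma 1, these bounds times the norms $[\cdot]_{R_A}$ have sum at most $C$. Applying (E9) term by term gives

$$\mathbb E|\hat F_A|^2\le C(1+\Phi_p)\qquad\text{for } p\text{ on atom }A. \tag{E10}$$

With (E6), this proves the first bound in (E3).

*Energy.* Since $\mathbb E\hat E^2=\mathbb E\|H_c\psi\|^2$ and $\mathbb EH_c=H$,

$$\operatorname{Var}\hat E=\operatorname{Var}(H)+\|(H_c-H)\psi\|_{(2)}^2.$$

Split $H_c-H=Y_1+Y_2+Y_3$, where

$$Y_1=\tfrac12\sum_j\xi_j\{O_j,D(f_j,Q)\},\qquad Y_2=\tfrac12\sum_{j\not\sim j'}\xi_j\xi_{j'}D(f_j,f_{j'})O_jO_{j'},$$

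$$Y_3=\tfrac12\sum_{j\sim j'}(\xi_j\xi_{j'}-\mathbb E[\xi_j\xi_{j'}])D(f_j,f_{j'})O_jO_{j'}+(T^\sharp-T)-(B^\sharp-B).$$

For $Y_1$, only terms of $Q$ touching the pair of $j$ fail to commute with $O_j$. Hence $\|[O_j,D(f_j,Q)]\|\le C[f_j]$. By Lemma 2(b), the $j$th term of $Y_1\psi$ has $(2)$-norm at most $C\beta_j(1+\Phi_p^{1/2})$ for either endpoint $p$. So (E7) gives $\|Y_1\psi\|^2_{(2)}\le C\sum_p(1+\Phi_p)$.

For $Y_2$, the terms $(j,j')$ and $(l,l')$ are uncorrelated unless each of the four pairs meets a pair of the other term. In that case $j\sim l$ and $j'\sim l'$, possibly after exchanging $l$ and $l'$. Put $\hat f_j=f_j/[f_j]$, omitting zero densities. Then

$$\|Y_2\psi\|_{(2)}^2\le C\sum_{p,p'}\Big(\sum_{j\ni p,\;j'\ni p'}\beta_j\beta_{j'}|D(\hat f_j,\hat f_{j'})|\Big)^2\le C\sum_p\sum_{j\ni p}\beta_j\sum_{p'}|\hat f_j|^2_{x_{p'}}\le CN.$$

The second step uses Lemma 2(b), (E8) and Cauchy–Schwarz. The third uses Lemma 2(c) and 2(a).

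Each term of $Y_3$ has mean zero and depends on at most three modes. Its $(2)$-norm is at most $C\beta_j\beta_{j'}$ or, for $T^\sharp-T$, at most $Ce^{-\gamma d_{pq}/2}$. Thus (E7) gives $\|Y_3\psi\|_{(2)}^2\le CN$. Together with (E6), this completes the proof of (E3). ∎

**A bound on the field at every atom**

Let $U=Q*|r|^{-1}$ be the potential energy operator of a test electron. For a normalized state $\varphi$, put $u_\varphi(y)=\langle U(y)\rangle_\varphi$ and $\Lambda(\varphi)=\sup_y\|\nabla U(y)\varphi\|$. Since $\Phi_p\le C\Lambda(\psi)^2$, the bound (E4) follows from (E10) and the next lemma.

**Lemma 3.** Under the additional hypotheses of Theorem 1, $\Lambda(\varphi)\le C(1+\delta(\varphi))^{1/3}$.

*Proof.* All states below have the given electron number. We may assume $N>2q_0$, since trivially $\Lambda\le CN$. Let $\operatorname{osc}=\sup-\inf$, and define

$$b=\max\Big\{1,\ \max_\varphi\big[(\operatorname{osc}u_\varphi)^{3/2}-\delta(\varphi)\big]\Big\}.$$

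The inner maximum exists by compactness. We first prove that

$$\Lambda(\varphi)\le C(b+\delta(\varphi))^{1/3}, \tag{E11}$$

and then that $b\le C$.

*Step 1: the mean field.* Lemma 1 gives $|\nabla^2u_\varphi|\le C$. The interior gradient estimate for Poisson's equation (14) gives $|\nabla u_\varphi|\le C(\ell+\ell^{-1}\operatorname{osc}u_\varphi)$ for every $\ell>0$. Optimizing over $\ell$,

$$|\nabla u_\varphi|\le C(b+\delta(\varphi))^{1/3}. \tag{E12}$$

*Step 2: its fluctuations.* Let $W$ be one component of $\nabla U(y)$. Up to a constant it is a one-electron operator, and its matrix satisfies

$$|W_{pq}|\le Cv_pe^{-\gamma d_{pq}},\qquad v_p=(1+|x_p-y|)^{-2},\qquad\sum_pv_p^2\le C.$$

Commutators of one-electron operators are given by matrix commutators. By Cauchy–Schwarz, $\|[W,W']\|\le C$ for any two field components at any two points. Hence $\Lambda(e^{isW}\varphi)\le\Lambda(\varphi)+C|s|$. Likewise $\|[W,[W,T]]\|\le C$.

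The coefficients of $a_p^\dagger a_q$ in $[W,Q]$ and $[W,[W,Q]]$ are neutral, because the matrix $\int\rho_{pq}$ is the identity. Their norms $[\cdot]_{x_p}$, summed over $q$, are at most $Cv_p$ and $Cv_p^2$ respectively. For $g=[W,Q]\varphi$, Lemma 2 gives

$$D(g,g)\le C\sum_pv_p|g|_{x_p}\le CD(g,g)^{1/2},$$

so $D(g,g)\le C$. Now expand

$$[W,[W,H]]=D([W,Q],[W,Q])+\tfrac12\big(D([W,[W,Q]],Q)+\text{h.c.}\big)+[W,[W,T]].$$

Applying Lemma 2(b) to the middle term gives $|\langle[W,[W,H]]\rangle_\varphi|\le C(1+\Lambda(\varphi))$.

Consider measuring $W$ with the Kraus operators $(2\pi)^{-1/4}e^{-(W-z)^2/4}$, $z\in\mathbb R$, and call the resulting states $\varphi_z$. Their average equals the average of the states $e^{isW}\varphi$ over a centred Gaussian $s$ of variance $1/4$. Taylor's formula in $s$, whose linear term averages to zero, gives

$$\mathbb E_z\,\delta(\varphi_z)\le\delta(\varphi)+C(1+\Lambda(\varphi)).$$

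Also $\mathbb E_z\langle(W-z)^2\rangle_{\varphi_z}=1$. By (E12) and concavity,

$$\langle W^2\rangle_\varphi\le1+\mathbb E_z\langle W\rangle_{\varphi_z}^2\le C\big(b+\delta(\varphi)+\Lambda(\varphi)\big)^{2/3}.$$

Taking the supremum over $y$ and solving for $\Lambda$ proves (E11).

*Step 3: an electron at the top and a hole at the bottom.* We claim that every state $\varphi$ has modes $p,q$ and points $y,y'$ such that

$$\langle n_p\rangle\ge c,\qquad|y-x_p|\le C,\qquad u_\varphi(y)\ge\sup u_\varphi-C,$$

$$\langle1-n_q\rangle\ge c,\qquad|y'-x_q|\le C,\qquad u_\varphi(y')\le\inf u_\varphi+C.$$

Write $\langle Q\rangle=\sum_Ag_A$, where

$$g_A=\sum_{p\in A}\sum_r\operatorname{Re}\langle a_p^\dagger a_r\rangle\rho_{pr}-Z_A\sigma(\cdot-R_A).$$

Then $[g_A]_{R_A}\le C$, and the total charge of $g_A$ is $z_A=\sum_{p\in A}\langle n_p\rangle-Z_A$.

Replace $g_A$ by a density supported on the ball of radius $L$ about $R_A$. Choose it to be the harmonic polynomial of degree at most two with the same monopole, dipole and quadrupole moments. By orthogonality of harmonic polynomials, it equals $L^{-3}(3z_A/4\pi+O(1/L))$ on the ball. Fix a constant $L$ so large that it has the sign of $z_A$ whenever $|z_A|\ge\frac12$. By the multipole expansion, the replacement changes the potential by at most $C(1+|r-R_A|)^{-4}$. By (E5), the total change is at most $C$.

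Call $A$ *rich* if $z_A>-\frac12$. A rich atom exists because $N>2q_0$. Spread the charge $-\sum_Az_A$ uniformly over one rich ball. The resulting potential $\tilde u$ satisfies $|\tilde u-u_\varphi|\le C$. It tends to zero at infinity and has zero mean on large spheres, so it attains its supremum.

Outside the closed rich balls the density is nonpositive, so $\tilde u$ is subharmonic there. By the strong maximum principle, the supremum is attained at a point $y$ in a rich ball. That atom holds more than $\frac12$ an electron on average, which supplies $p$.

The same argument for $-\tilde u$ uses the atoms with $z_A<\frac12$. These hold $n_A-Z_A-z_A>\frac12$ holes on average, which supplies $q$ and $y'$.

*Step 4: moving the electron.* Suppose $b>1$. Let $\varphi_0$ attain the maximum, and put $\tau=\operatorname{osc}u_{\varphi_0}$, so that $b+\delta(\varphi_0)=\tau^{3/2}$. It suffices to show that $\tau$ cannot exceed a constant.

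Put $\mu=\frac23\tau^{-1/2}$. The tangent inequality $x^{2/3}\le\tau/3+\mu x$ and the definition of $b$ give the operator inequality

$$G(y,y'):=\tau/3+\mu(b+H-E_0)-U(y)+U(y')\ge0\qquad\text{for all }y,y'.$$

Call $(\varphi,y,y')$ *tight* if $\langle G(y,y')\rangle_\varphi\le C$. This constant will increase only finitely many times. With $x=(b+\delta(\varphi))/\tau^{3/2}$, tightness implies $\tau(\frac13+\frac23x-x^{2/3})\le C$. For large $\tau$ this forces $x\le8$. By (E11) and the definition of $G$, tight triples therefore satisfy

$$\Lambda(\varphi)\le C\sqrt\tau,\qquad u_\varphi(y)-u_\varphi(y')\ge\tau/3-C. \tag{E13}$$

Let $\Gamma$ be either the phase flip $1-2n_p$ or the fermionic swap of $p$ and $q$. Then $\Delta_\Gamma=\Gamma^\dagger Q\Gamma-Q$ equals, respectively,

$$-2\sum_{r\ne p}\rho_{pr}X_{pr},\qquad(\rho_{pp}-\rho_{qq})(n_q-n_p)+\sum_{r\ne p,q}(\rho_{pr}-\rho_{qr})(X_{qr}-X_{pr}).$$

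By Lemmas 1 and 2(a), conjugation by $\Gamma$ changes each $U(y)$ by $O(1)$ in norm, and

$$\langle\Gamma^\dagger H\Gamma-H\rangle=\operatorname{Re}\langle D(\Delta_\Gamma,Q)\rangle+O(1). \tag{E14}$$

By Lemma 2(b), the terms containing $X$ contribute $O(\Lambda)$ to (E14).

A phase flip therefore changes $\langle G\rangle$ in a tight state by at most $C+C\mu\sqrt\tau\le C$. For $P=n_p$ or $P=1-n_p$, positivity of $G$ gives $PGP\le\frac12(G+\Gamma G\Gamma)$. Hence *conditioning on an occupation of probability at least $c$ preserves tightness*.

Choose $p,y$ for $\varphi_0$ by Step 3, and any $y_0'$ with $u_{\varphi_0}(y_0')\le\inf u_{\varphi_0}+1$. The triple $(\varphi_0,y,y_0')$ is tight. Condition on $n_p=1$ to obtain $\varphi_1$.

Next choose $q,y'$ for $\varphi_1$ by Step 3; necessarily $q\ne p$. Replacing $y_0'$ by $y'$ preserves tightness. Condition on $n_q=0$ to obtain a tight triple $(\varphi_2,y,y')$ with $n_p=1$ and $n_q=0$.

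Now let $\Gamma$ be the swap. Since $|\nabla u_{\varphi_2}|\le\Lambda(\varphi_2)$, we have

$$\langle D(\rho_{pp}-\rho_{qq},Q)\rangle_{\varphi_2}=u_{\varphi_2}(y)-u_{\varphi_2}(y')+O(\Lambda(\varphi_2)).$$

By (E13) and (E14), the swap lowers the energy by at least $\tau/3-C\sqrt\tau$. Therefore

$$0\le\langle G(y,y')\rangle_{\Gamma\varphi_2}\le C-\mu(\tau/3-C\sqrt\tau)\le C-\tfrac29\sqrt\tau.$$

So $\tau\le C$ and $b\le\tau^{3/2}\le C$. This proves Lemma 3 and completes Theorem 1. ∎

**Proof of Theorem 2**

Take $K=N/2$ pairs of hydrogen atoms, each atom with one $s$ Gaussian of exponent $a=1/4$ per spin. Fix a large bond length $R$. Place the pairs so far apart that their mutual interactions and the derivatives of those interactions total much less than $\varepsilon$.

For one pair, let $|0\rangle$ have one electron on each atom, and let $|1\rangle$ have both on the first atom. Up to terms that are exponentially small in $R$, together with their derivatives, the mean energies are $2h$ and $2h+J-1/R$. Here $h=3a/2-2\sqrt{2a/\pi}$ and $J=2\sqrt{a/\pi}$. Both energies are negative, they differ, and so do the corresponding forces.

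Put pair $i$ in $|1\rangle$ independently with probability $\theta_i$, and otherwise in $|0\rangle$. These states have negative energy, energy variance $O(N)$ and bounded field. They commute, so $M$ copies carry exactly the information in $M$ tosses of each of $K$ coins. The force in pair $i$ is a nonconstant affine function of $\theta_i$, and the energy is a nonconstant affine function of $\sum_i\theta_i$.

Two equally likely hypotheses at relative entropy $I$ are confused with probability at least $\frac14e^{-I}$ (15). Take $\theta_i=\frac12\pm C_1\varepsilon$ with independent signs and a large constant $C_1$. Each sign is then misjudged with probability at least $\frac14e^{-CM\varepsilon^2}$, so root-mean-square error $\varepsilon$ requires $M\ge c\varepsilon^{-2}$.

By independence, all signs are recovered with probability at most $(1-\frac14e^{-CM\varepsilon^2})^K$. This gives $M\ge c\varepsilon^{-2}\log N$ for the simultaneous bound.

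For the energy, take $\theta_i=\frac12\pm C_1\varepsilon/K$ with one common sign. Then $I\le CM\varepsilon^2/K$, so $M\ge cN\varepsilon^{-2}$. ∎

**Consequence for geometry optimization**

Suppose the geometries visited satisfy our assumptions, and the VQE forces are $-\nabla\mathcal E$ for an energy surface $\mathcal E\le0$ whose gradient has Lipschitz constant $\ell$. Move the atoms by $\bar F/\ell$, where $\bar F$ is the average of $M$ shots. The standard descent estimate (16) and (E3) give

$$\mathbb E\,\mathcal E_{\rm new}\le\mathcal E-\frac{|\nabla\mathcal E|^2}{2\ell}+\frac{CN}{\ell M}.$$

By (E1), $\mathcal E\ge-CN$. Hence the mean-square force per atom, averaged over $k$ steps, is at most $C\ell/k+C/M$ in expectation. If $\ell$ is independent of $N$, a whole relaxation to root-mean-square force $\varepsilon$ uses $O(\varepsilon^{-4})$ force shots, again independently of $N$.

## Conclusion and Future Work

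We have replaced the $6N$ displaced VQE calculations of a finite-difference calculator by measurements on one state. The number of shots for a given root-mean-square force accuracy does not grow with the molecule. Near the ground state, the largest force error costs only a further logarithm.

The bounds count shots on a given state, and exclude the cost of training the ansatz. All basis functions are mapped to qubits, and the additional orbital response of an ansatz tied to Hartree–Fock orbitals is not treated. Algorithms with coherent access to the preparation circuit can scale better in $\varepsilon$, at the price of deeper circuits (4). We report no simulations, and our constants are not optimized and worsen as $s_0$ decreases, so we claim no advantage for a molecule as small as water. Tuning the probabilities $w_{pq}$ and finding the size at which the advantage begins are natural next steps.
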